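\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\erk}{\hfill \ensuremath{\Diamond}}

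\begin{document}

\title[Finitary monotone isomorphisms]{A finitary monotone isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If two Bernoulli shifts have the same finite entropy and the first stochastically dominates the second, then there is an isomorphism between them that never increases a coordinate. We show this, and that the isomorphism and its inverse can be made finitary, answering questions of Quas and Soo. For finite alphabets, an isomorphism still exists when the order is replaced by any relation that supports a coupling, and we determine exactly when it can be finitary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\p$ and $\q$ be probability measures on countable (possibly finite) sets $\A$ and $\B$. We write $B(\p)$ for the \dff{Bernoulli shift}, the left shift on $(\A^{\Z},\p^{\Z})$, and $H(\p)=-\sum_a p_a\log p_a$ for its entropy. A \dff{factor} from $B(\p)$ to $B(\q)$ is a measurable map $\phi:\A^\Z\to\B^\Z$ that commutes with the shift and carries $\p^\Z$ to $\q^\Z$. An invertible factor is an \dff{isomorphism}. Statements about maps are understood modulo null sets. We call $\phi$ \dff{finitary} if almost every $x$ lies in a cylinder set on which $\phi(\cdot)_0$ is almost surely constant.

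When $\A$ and $\B$ lie in one ordered set, $\phi$ is \dff{monotone} if $\phi(x)_i\le x_i$ for all $i$. We say that $\p$ \dff{stochastically dominates} $\q$ if they have a \dff{monotone coupling}, one concentrated on $\{(a,b):a\ge b\}$. On $\{0,\ldots,N-1\}$ this means that $\sum_{i\le k}p_i\le\sum_{i\le k}q_i$ for every $k$ \cite{Strassen}.

\begin{theorem}
\label{main}
Let $\p$ and $\q$ be probability measures of finite entropy on a countable totally ordered set.
\begin{enumerate}[(a)]
\item There is a monotone isomorphism from $B(\p)$ to $B(\q)$ if and only if $\p$ stochastically dominates $\q$ and $H(\p)=H(\q)$. In that case there is one that is finitary and has a finitary inverse.
\item There is a monotone factor from $B(\p)$ to $B(\q)$ if and only if $\p$ stochastically dominates $\q$ and $H(\p)\ge H(\q)$. In that case there is one that is finitary.
\end{enumerate}
\end{theorem}

The conditions are necessary because the law of $(x_0,\phi(x)_0)$ is a monotone coupling and factors do not increase entropy. The assumption of finite entropy cannot be dropped (Example \ref{infinite}).

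Without monotonicity, the factor is due to Sinai \cite{Sinai}, the isomorphism to Ornstein \cite{Ornstein}, and their finitary versions to Keane and Smorodinsky \cite{KSa,KSb}. The monotone problem was raised by Lyons and first studied by Ball \cite{Ball}. For finite alphabets and $H(\p)>H(\q)$, she constructed finitary monotone factors when $\q$ has two symbols, and when $H(\p)$ exceeds the logarithm of the number of symbols of $\q$. Quas and Soo \cite{QS} obtained a monotone factor, not a finitary one, whenever $H(\p)>H(\q)$ and $\p$ dominates $\q$. The closest earlier result at equal entropy is the following.

\begin{theorem}[Soo \cite{Soo}]
\label{soo}
For $\tfrac12<p<1$, some isomorphism from $B(1-p,p)$ to $B(p,1-p)$ is monotone.
\end{theorem}

Soo also states extensions to certain pairs that satisfy an exact coincidence $p_i=q_j$ or $p_ip_k=q_jq_\ell$, together with further domination conditions. Theorem \ref{main} needs no such hypothesis. It answers \cite[Question 1]{Soo} and \cite[Question 1]{QS} on equal entropies, and \cite[Question 4]{QS} on finitary factors. It is stronger than Theorem \ref{soo} even for two symbols, since the isomorphism there comes from a Baire category argument and is not shown to be finitary.

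Our method applies to constraints other than an order. Let $R\subset\A\times\B$. An \dff{$R$-coupling} is a coupling of $\p$ and $\q$ concentrated on $R$. An \dff{$R$-factor} or \dff{$R$-isomorphism} is one with $(x_i,\phi(x)_i)\in R$ for all $i$. For finite alphabets, Quas and Soo \cite[Theorem 2]{QS} showed that an $R$-factor exists if there is an $R$-coupling and $H(\p)>H(\q)$.

Let $R^*$ be the set of pairs that have positive mass under some $R$-coupling, and call $a$ and $b$ \dff{neighbors} if $(a,b)\in R^*$. A symbol of either alphabet is \dff{exposed} if it is the only neighbor of some symbol of the other alphabet. Otherwise it is \dff{concealed}. If $R^*$ is the graph of a bijection, then that bijection, applied coordinatewise, is an $R$-isomorphism. The next theorem covers all other cases.

\begin{theorem}
\label{relation}
Let $\p$ and $\q$ be fully supported on finite sets $\A$ and $\B$. Suppose that an $R$-coupling exists and that $R^*$ is not the graph of a bijection.
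\begin{enumerate}[(a)]
\item There is an $R$-isomorphism if and only if $H(\p)=H(\q)$.
\item There is a finitary $R$-factor if and only if $H(\p)\ge H(\q)$ and $\A$ contains a concealed symbol.
\item There is a finitary $R$-isomorphism with a finitary inverse if and only if $H(\p)=H(\q)$ and each of $\A$ and $\B$ contains a concealed symbol.
\end{enumerate}
\end{theorem}

\begin{example}[Erasures]
\label{erasure}
Partially order $\{0,1,e\}$ by $e<0$ and $e<1$. Let $\p$ be uniform on $\{0,1\}$, and let $\q=(\tfrac t2,\tfrac t2,1-t)$ with $0<t<1$. A monotone factor must erase some of the bits and copy the others. There is a $t\in(0,\tfrac12)$ with $H(\q)=\log 2$, and for this $t$ Theorem \ref{relation} gives a monotone isomorphism. But both symbols of $\p$ are exposed, so there is no finitary monotone factor for any $t$, however large the entropy gap. \erk
\end{example}

The proof is a marker construction in the manner of Keane and Smorodinsky \cite{KSb}, whose marriage lemma and back-and-forth argument we use. A constraint obstructs their argument in two ways. First, the argument needs markers that are visible in both sequences; the coincidences assumed in \cite{Soo} supply these. Second, at equal entropy it sets aside a few coordinates to be coupled freely at later stages, and under a constraint no coordinate is free.

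We overcome both difficulties with a joining in which certain rare, recognizable coordinates of $x$ can take either of two values without violating the constraint. The entropy of these \emph{wildcards} may be recoded at will. We spend part of it on writing the markers of $y$ into $x$, and keep the rest as a reserve that drives the back-and-forth argument. The coupling that creates wildcards rests on the same principle as del Junco's star-coupling \cite{Junco}, which is the main tool in \cite{QS,Soo}. Changing the coupling on intervals located by markers goes back to Ball \cite{Ball}. The unconstrained case of our Proposition \ref{engine} is covered by the relative finitary isomorphism theorem of Meyerovitch and Spinka \cite[Section 3]{MS}. We prove everything we need apart from standard ergodic theory.

\section{Couplings and stochastic domination}

From now on we discard symbols of probability zero, so that $\p$ and $\q$ are fully supported on $\A$ and $\B$.

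\subsection{Concealed symbols}

Let $\rho$ be a coupling of $\p$ and $\q$. We say that $a\in\A$, or $b\in\B$, is \dff{$\rho$-concealed} if, respectively,
\[
\sup_{b'\in\B}\frac{\rho(a,b')}{q_{b'}}<1
\qquad\text{or}\qquad
\sup_{a'\in\A}\frac{\rho(a',b)}{p_{a'}}<1 .
\]
For finite alphabets and $\supp\rho=R^*$, this agrees with the definition in the introduction. All our existence results will follow from the next theorem.

\begin{theorem}
\label{general}
Let $H(\p)=H(\q)<\infty$, let $\rho$ be a coupling of $\p$ and $\q$, and put $R=\supp\rho$. If $\A$ contains a $\rho$-concealed symbol, then there is a finitary $R$-isomorphism from $B(\p)$ to $B(\q)$. If $\B$ also contains a $\rho$-concealed symbol, then it can be chosen to have a finitary inverse.
\end{theorem}

A total order always provides concealed symbols, except in degenerate cases.

\begin{lemma}
\label{order}
Let $\A$ and $\B$ lie in a totally ordered set, and let $(X,Y)$ have as its law a monotone coupling $\rho$ of $\p$ and $\q$. If $X$ is not a function of $Y$, then there is a monotone coupling $\rho'$ for which $\A$ contains a $\rho'$-concealed symbol. If in addition $Y$ is not a function of $X$, then we may arrange that $\B$ contains one too.
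\end{lemma}

\begin{proof}
Choose $a_0<a_1$ and $b'$ such that $\rho(a_0,b')>0$ and $t:=\rho(a_1,b')>0$. Set
\[
\rho':=\rho+t\sum_{b}\rho(a_0,b)\big(\delta_{(a_1,b)}-\delta_{(a_0,b)}+\delta_{(a_0,b')}-\delta_{(a_1,b')}\big).
\]
This has the same marginals as $\rho$. We have $\rho'(a_0,b)=(1-t)\rho(a_0,b)$ for $b\ne b'$, and $\rho'(a_1,b')\ge t(1-p_{a_0})>0$. Hence $\rho'$ is nonnegative and $a_0$ is $\rho'$-concealed. The only new pairs in the support are of the form $(a_1,b)$ with $b\le a_0$, so $\rho'$ is monotone.

Reversing the order and exchanging $X$ and $Y$ gives a monotone coupling with a concealed symbol in $\B$. A symbol that is concealed for one of two couplings is concealed for their average.
\end{proof}

\subsection{A forcing coupling}

\begin{remark}
\label{nest}
Suppose that $Q$ and $Q'$ are discrete random variables with $\P(Q\in E)\le\P(Q'\in E')$. Then they can be coupled so that $Q\in E$ implies $Q'\in E'$. Like every coupling of discrete random variables, this one is absolutely continuous with respect to the independent coupling. \erk
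\end{remark}

We write $a^n$ for the word consisting of $n$ copies of $a$.

\begin{lemma}
\label{forcing}
Let $a_0\in\A$ be $\rho$-concealed, and let $R=\supp\rho$. There are $a_1\neq a_0$ and $b_\circ$ with $(a_0,b_\circ),(a_1,b_\circ)\in R$ such that the following holds for all large $n$. There is a coupling $\sigma$ of $\p^n$ and $\q^n$, concentrated on $R^n$, such that for $\sigma$-almost every $(x,y)$,
\[
x\in\{a_0^n,\ a_1a_0^{n-1}\}\quad\text{implies}\quad y_1=b_\circ .
\]
\end{lemma}

\begin{proof}
Let $\theta:=\sup_b\rho(a_0,b)/q_b<1$. Choose $b_\circ$ with $\rho(a_0,b_\circ)>0$. Since $\theta<1$, there is an $a_1\ne a_0$ with $\rho(a_1,b_\circ)>0$. Let $n$ be so large that $\theta^{n-1}\le\rho(a_i,b_\circ)/p_{a_i}$ for $i=0,1$.

Let $(X_i,Y_i)_{i=1}^n$ have law $\rho^n$, and condition on $X_1$ and $Y_2,\ldots,Y_n$. Then $Y_1$ and $(X_2,\ldots,X_n)$ are independent. If $X_1\in\{a_0,a_1\}$, then
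\[
\P\big((X_2,\ldots,X_n)=a_0^{n-1}\mid\cdot\,\big)\le\theta^{n-1}\le\P(Y_1=b_\circ\mid\cdot\,).
\]
In this case use Remark \ref{nest} to recouple the two variables so that the first event implies the second. Let $\sigma$ be the resulting law.

We have not changed the joint law of $(X_1,\ldots,X_n,Y_2,\ldots,Y_n)$, nor that of $(X_1,Y_1,\ldots,Y_n)$. Thus the marginals are still $\p^n$ and $\q^n$, and every $(X_i,Y_i)$ still has law $\rho$.
\end{proof}

\subsection{Marriages}

Given a probability measure on a product of two countable sets, we call $x$ and $y$ \dff{partners} if $(x,y)$ has positive mass. Part (a) below is a form of the marriage lemma of Keane and Smorodinsky \cite[Theorem 11]{KSa}; see also \cite[Section 3.3]{QS}. Part (b) uses independent randomness to remove the atypical partners as well, and this is what will make our maps finitary.

\begin{lemma}
\label{marriage}
Let $(\bx,\by)$ be discrete, with joint law $\pi$ and marginals $\alpha$ and $\beta$. Let $\cG$ and $\cH$ be finite sets of values of $\bx$ and $\by$, respectively, and put
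\[
\delta:=\alpha(\cG^c)+\beta(\cH^c)+|\cH|\max_{x\in\cG}\alpha(x),
\]
where an empty maximum is zero.
\begin{enumerate}[(a)]
\item There are a coupling $\pi'\ll\pi$ of $\alpha$ and $\beta$ and a set $\cG'$ with $\alpha(\cG'^c)+\beta(\cH^c)\le\delta$, such that no element of $\cG'$ has two $\pi'$-partners in $\cH$.
\item Suppose that $\bx=(\bu,\bxi)$, where $\bxi$ is independent of $(\bu,\by)$ and takes no value with probability greater than $\kappa$. Then there is a coupling $\pi'\ll\pi$ of $\alpha$ and $\beta$ for which the set of $x$ with exactly one partner has $\alpha$-measure at least $1-\delta-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the finite bipartite graph of partners in $\cG\times\cH$. If it contains a cycle, alternately add and subtract a constant along the cycle so as to delete an edge. This preserves the marginals. Repeat until the graph is a forest, and let $\pi'$ be the result. Suppose that $k$ elements of $\cG$ have at least two partners in $\cH$. Together with $\cH$ they span a forest with $k+|\cH|$ vertices and at least $2k$ edges, so $k\le|\cH|$. Remove these elements from $\cG$ to obtain $\cG'$.

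(b) For each value $u$ of $\bu$, put $t_u:=\P(\by\notin\cH\mid\bu=u)$. Choose a set $\Xi_u$ with $t_u\le\P(\bxi\in\Xi_u)\le t_u+\kappa$. Given $\bu=u$, use Remark \ref{nest} to recouple $\by$ and $\bxi$ so that $\by\notin\cH$ implies $\bxi\in\Xi_u$. The new law $\pi_1\ll\pi$ has marginals $\alpha$ and $\beta$. The set of $x$ having a $\pi_1$-partner outside $\cH$ has measure at most $\beta(\cH^c)+\kappa$. Now apply (a) to $\pi_1$.
\end{proof}

\section{Markers, blocks, and schemes}

\subsection{Markers and blocks}

Let $W=(W_i)_{i\in\Z}$ be a stationary ergodic process with a countable alphabet, and let $h(W)$ be its entropy. Factors and finitary maps between such processes are defined as for Bernoulli shifts. Compositions of finitary factors are finitary.

Let $F\subset\Z$ be a nonempty random set whose indicator $\one_F$ is a finitary factor of $W$. List its points in order, with $f_{-1}<0\le f_0$. The $j$th \dff{block} is the word that $W$ reads on $(f_{j-1},f_j]$. The \dff{block process} is the sequence of blocks under $\P(\cdot\mid0\in F)$. It is stationary, and it represents the system induced on $\{0\in F\}$. We say that $W$ \dff{regenerates} at $F$ if the block process is i.i.d. We use three standard facts about induced systems; see \cite{Petersen}.

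\begin{enumerate}[(B1)]
\item (Kac.) In the block process, the length $\ell$ of block zero has mean $1/\P(0\in F)$. The unconditioned law of the sequence of blocks has density $\ell/\E\ell$ with respect to the law of the block process.
\item (Abramov.) If $W$ regenerates at $F$, then a single block has entropy $h(W)/\P(0\in F)$.
\item An isomorphism between the block processes of $W$ and $W'$ that preserves the length of each block gives, by substituting blocks in place, an isomorphism from $W$ to $W'$. The latter is finitary if the former is, and the same holds for the inverses.
\end{enumerate}

\subsection{Schemes}

A \dff{scheme} is a vector $\Sigma=(S,U,V,\xi,\eta)$ of discrete random variables with the following properties.
\begin{enumerate}[(S1)]
\item $S$ is not almost surely constant.
\item Given $S$, the three variables $(U,V)$, $\xi$ and $\eta$ are independent.
\item $H(U,\xi\mid S)=H(V,\eta\mid S)<\infty$, and $H(\xi\mid S)>0$.
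\end{enumerate}
The scheme is \dff{two-sided} if also $H(\eta\mid S)>0$. Its \dff{source} is the Bernoulli shift whose symbols have the law of $(S,U,\xi)$, and its \dff{target} is the one whose symbols have the law of $(S,V,\eta)$. A source sequence $x=(s_j,u_j,\xi_j)_j$ and a target sequence $y=(s'_j,v_j,\eta_j)_j$ form a \dff{$\Sigma$-admissible} pair if
\[
s_j=s_j'\quad\text{and}\quad\P\big((S,U,V)=(s_j,u_j,v_j)\big)>0\qquad\text{for all }j.
\]
Thus $S$ is shared, $U$ and $V$ are constrained, and $\xi$ and $\eta$ are reserves on which there is no constraint.

\begin{proposition}
\label{engine}
For every scheme $\Sigma$ there is a finitary isomorphism $\Phi$ from the source to the target such that $(x,\Phi(x))$ is almost surely $\Sigma$-admissible. If $\Sigma$ is two-sided, then $\Phi$ can be chosen to have a finitary inverse.
\end{proposition}

\section{The proof of Proposition \ref{engine}}

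Fix distinct values $\mathsf s$ and $\mathsf t$ that $S$ takes with positive probability. Given $r\ge1$, cut source and target sequences after each occurrence of $\mathsf s^r\mathsf t$ in their $S$-coordinates. This word does not overlap itself, so the source and the target regenerate at the cuts.

A \dff{refinement} of $\Sigma$ is a scheme $\Sigma'=(S',U',V',\xi',\eta')$ with two properties. First, for some $r$, its source and target are the two block processes just described, up to a renaming of symbols, and $S'$ is the word formed by the $S$-coordinates of a block. Second, a pair of sequences whose blocks form a $\Sigma'$-admissible pair is itself $\Sigma$-admissible. We call such a pair $\Sigma'$-admissible as well.

\begin{lemma}
\label{refine}
Let $\Sigma$ be a scheme and let $\e>0$.
\begin{enumerate}[(a)]
\item There are a refinement $\Sigma'$, a union $C$ of cylinder sets of the source of measure greater than $1-\e$, and a locally constant function $\psi$ on $C$, such that $y_0=\psi(x)$ for every $\Sigma'$-admissible pair with $x\in C$. If $\Sigma$ is two-sided, then so is $\Sigma'$.
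\item There are a refinement $\Sigma'$, measurable sets $C$ and $D$ in the source and target, each of measure greater than $1-\e$, and a measurable function $\chi$, such that $x_0=\chi(y)$ for every $\Sigma'$-admissible pair in $C\times D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(S_j,U_j,V_j,\xi_j,\eta_j)_{j\in\Z}$ be independent copies of $\Sigma$. Put
\[
h:=H(U,\xi\mid S),\qquad g:=H(\xi\mid S)>0,\qquad\gamma:=\P(S=\mathsf s)\in(0,1).
\]
Let $\tau_j$ be the number of consecutive occurrences of $\mathsf s$ immediately before site $j$. Then $\tau_j$ is independent of the variables at $j$, and $\P(\tau_j\ge m)=\gamma^m$. Fix $m\ge1$ with $\gamma^m<\e/2$.

Let $I$ be the interval occupied by the block containing the origin. The site preceding $I$ carries $\mathsf t$, so the word $S_I$ determines $\tau_j$ for $j\in I$. As $r\to\infty$, the interval $I$ increases to $\Z$ almost surely.

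(a) With $j$ ranging over $I$, set
\[
\bu:=(U_j)_{\tau_j<m},\qquad\bxi:=(\xi_j)_{\tau_j\le m},\qquad\by:=(V_j,\eta_j)_{\tau_j<m},
\]
and $\bx:=(\bu,\bxi)$. Note that $\bx$ includes the reserve at the sites with $\tau_j=m$, which contribute nothing to $\by$. Let $\pi$ be the conditional law of $(\bx,\by)$ given the sequence $(S_j)$, and let $\alpha$ and $\beta$ be its marginals. These depend only on the word $S_I$.

Both $-\log\alpha(\bx)$ and $-\log\beta(\by)$ are sums over $I$ of the terms of an integrable stationary ergodic sequence. By the ergodic theorem, almost surely as $r\to\infty$,
\begin{align*}
-|I|^{-1}\log\alpha(\bx)&\to h_1:=(1-\gamma^m)h+(\gamma^m-\gamma^{m+1})g,\\
-|I|^{-1}\log\beta(\by)&\to h_2:=(1-\gamma^m)h .
\end{align*}
Put $d:=(h_1-h_2)/3>0$, and define the finite sets
\begin{equation}
\label{typical}
\begin{aligned}
\cG&:=\{x:e^{-(h_1+d)|I|}\le\alpha(x)\le e^{-(h_1-d)|I|}\},\\
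\cH&:=\{y:\beta(y)\ge e^{-(h_2+d)|I|}\}.
\end{aligned}
\end{equation}
Then $|\cH|\max_{\cG}\alpha\le e^{-d|I|}$. So the quantity $\delta=\delta(S_I)$ of Lemma \ref{marriage} satisfies $\E\delta\to0$.

Given $S_I$, the variable $\bxi$ is independent of $(\bu,\by)$, by (S2). Its largest atom $\kappa=\kappa(S_I)$ is a product over $\{j\in I:\tau_j\le m\}$ of the largest atoms of the $\xi_j$ given $S_j$. Since $g>0$, this product tends to zero almost surely. Fix $r$ with $\E(\delta+\kappa)<\e/2$. For each possible word $S_I$, let $\pi'$ be given by Lemma \ref{marriage}(b).

We define $\Sigma'$ by regrouping the variables of a block:
\begin{gather*}
U':=\big(\bx,(U_j)_{\tau_j\ge m}\big),\qquad\xi':=(\xi_j)_{\tau_j>m},\\
V':=\big(\by,(V_j)_{\tau_j\ge m}\big),\qquad\eta':=(\eta_j)_{\tau_j\ge m}.
\end{gather*}
The word $S'$ has its law in the block process. Given $S'$, the pair $(\bx,\by)$ has law $\pi'$, and the remaining variables are independent of it and have their original conditional law.

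By (S2), the remaining variables were also conditionally independent of $(\bx,\by)$ originally. As $\pi'$ has the marginals of $\pi$, the source block and the target block therefore keep their laws. Properties (S1) and (S2) hold for $\Sigma'$ by construction. By Wald's identity, the two conditional entropies in (S3) both equal $h$ times the mean length of a block. Since $\tau_j$ is independent of $S_j$, with positive probability a block contains a site with $\tau_j>m$ at which $\xi_j$ is nondegenerate given $S_j$. Thus $H(\xi'\mid S')>0$. In the same way $H(\eta'\mid S')>0$ if $\Sigma$ is two-sided. Finally, $\pi'\ll\pi$ shows that $\Sigma'$-admissible pairs are $\Sigma$-admissible. So $\Sigma'$ is a refinement.

Let $C$ be the set of source sequences for which $\tau_0<m$ and the value of $\bx$ on the block containing the origin has exactly one $\pi'$-partner. It is a union of cylinder sets, of measure at least $1-\gamma^m-\E(\delta+\kappa)>1-\e$. For a $\Sigma'$-admissible pair with $x\in C$, the value of $\by$ must be that partner, and this determines $y_0$.

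(b) This time set
\[
\bx:=\big((U_j)_{j\in I},(\xi_j)_{j\in I,\,\tau_j<m}\big),\qquad\by:=(V_j,\eta_j)_{j\in I}.
\]
The normalized conditional informations of $\by$ and $\bx$ converge to $h$ and $h-\gamma^mg$, respectively. Define $\cG$ and $\cH$ as in \eqref{typical} with the roles of $\bx$ and $\by$ exchanged, so that $\cG$ consists of values of $\by$ and $\cH$ of values of $\bx$. Fix $r$ with $\E\delta<\e/2$, and let $\pi'$ and $\cG'$ be given by Lemma \ref{marriage}(a).

Put $U':=\bx$, $V':=\by$ and $\xi':=(\xi_j)_{\tau_j\ge m}$, and let $\eta'$ be constant. Given $S'$, let $(U',V')$ have law $\pi'$, independently of $\xi'$. As in (a), this is a refinement. Take $C:=\{\tau_0<m,\ \bx\in\cH\}$ and $D:=\{\by\in\cG'\}$. For a $\Sigma'$-admissible pair in $C\times D$, the value of $\bx$ is the unique partner of $\by$ in $\cH$, and this determines $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{engine}]
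We construct schemes $\Sigma_0=\Sigma,\Sigma_1,\ldots$, each a refinement of the one before. The symbols of $\Sigma_k$ are then blocks of symbols of $\Sigma$, with cuts determined finitarily by the $S$-coordinates. So it makes sense to call a pair of original sequences $\Sigma_k$-admissible, and this condition becomes stronger as $k$ increases.

For odd $k$, apply Lemma \ref{refine}(a) to $\Sigma_{k-1}$. By (B1), if $\e$ is small enough, then we obtain a union $C_k$ of cylinder sets of the original source, of measure greater than $1-2^{-k}$, and a locally constant $\psi_k$ on $C_k$, such that
\begin{equation}
\label{forward}
y_0=\psi_k(x)\quad\text{for every $\Sigma_k$-admissible pair with }x\in C_k.
\end{equation}
For even $k$, if $\Sigma$ is two-sided, do the same with the roles of source and target exchanged. If it is not, apply Lemma \ref{refine}(b) and (B1). This gives sets $C_k$ and $D_k$ of measure greater than $1-2^{-k}$ and a measurable $\chi_k$ such that
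\begin{equation}
\label{backward}
x_0=\chi_k(y)\quad\text{for every $\Sigma_k$-admissible pair in }C_k\times D_k.
\end{equation}

Let $J_k$ be the set of joinings (shift-invariant couplings) of the source and target of $\Sigma$ that are concentrated on $\Sigma_k$-admissible pairs. It is nonempty: sample the sequence $(S_j)$, and then fill its blocks of level $k$ independently, using the conditional law of $\Sigma_k$ given its first coordinate.

The set of all joinings is weakly compact by Prokhorov's theorem, since the marginals are fixed. The pairs that are not $\Sigma_k$-admissible form a countable union of cylinder sets, up to a set that is null for every joining. Cylinder sets are open and closed, so $J_k$ is weakly closed. The $J_k$ decrease, and hence there is a $\lambda\in\bigcap_kJ_k$.

Almost every $x$ lies in some $C_k$ with $k$ odd. By \eqref{forward}, $y_0$ is therefore $\lambda$-almost surely a finitary function of $x$. In the two-sided case, $x_0$ is likewise a finitary function of $y$. Otherwise \eqref{backward} gives $\lambda\{x_0\ne\chi_k(y)\}<2^{1-k}$ for even $k$, so $x_0$ is a measurable function of $y$. By shift-invariance, $\lambda$ is carried by the graph of an isomorphism with the required properties.
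\end{proof}

\section{Perturbing the product joining}

We now prove Theorem \ref{general} by applying Proposition \ref{engine} twice. Let $\rho$ and $R$ be as in the theorem, and put $h:=H(\p)=H(\q)$. Since $\A$ contains a concealed symbol, $h>0$, and both alphabets have at least two symbols.

We may assume that there is a pair $(a^*,b^*)\notin R$. Indeed, suppose that $R=\A\times\B$. If $\p$ and $\q$ are both uniform on two points, then a coordinatewise bijection proves the theorem. Otherwise choose $a^*$ and $b^*$ with $p_{a^*}+q_{b^*}<1$. Replace $\rho$ by the law of a pair $(X,Y)$ for which the events $\{X=a^*\}$ and $\{Y=b^*\}$ are disjoint, and $X$ and $Y$ are independent given the indicators of these events. Then $\P(X=a^*\mid Y=b)\le p_{a^*}/(1-q_{b^*})<1$ for all $b$. So $a^*$ is concealed for the new coupling, and by symmetry so is $b^*$.

\subsection{Defining the perturbation}

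Let $a_0$ be $\rho$-concealed, and let $a_1$, $b_\circ$ and $\sigma$ be given by Lemma \ref{forcing}. If $\B$ contains a $\rho$-concealed symbol $b_0$, we say that we are in the \dff{two-sided case}. We then apply the lemma with the alphabets exchanged, and with the same large $n$. This gives $b_1$, $a_\circ$ and a coupling $\sigma'$ under which $y\in\{b_0^n,b_1b_0^{n-1}\}$ implies $x_1=a_\circ$. Otherwise we put $\sigma':=\rho^n$.

Fix $\bar a\ne a^*$ and $\bar b\ne b^*$. Let $K:=n+3$, and let $L\ge K$ be an integer to be chosen later. For $(x,y)\in R^\Z$, an \dff{$\A$-marker} is an interval on which $x$ has the first of the following forms, and a \dff{$\B$-marker} is an interval on which $y$ has the second:
\[
(a^*)^K\;\bar a\;\square^n\;\bar a\,a^*,\qquad\qquad(b^*)^L\;\bar b\;\square^n\;\bar b\,b^* .
\]
Here each $\square$ is an arbitrary symbol. The $n$ sites marked $\square$ form the \dff{slot} of the marker.

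\begin{lemma}
\label{overlap}
In a sequence in $R^\Z$, markers of different kinds are disjoint, and distinct markers of the same kind meet at most in an endpoint. Replacing the contents of any slots by elements of $R^n$ does not change the set of markers.
\end{lemma}

\begin{proof}
Let one marker occupy $[1,\ell]$, where $\ell=k+n+3$ and $k\in\{K,L\}$ is the length of its initial run. Let another begin at $t\in[1,\ell]$. If $t>k$, then the initial run of the second marker covers $[t,\ell]$.

Suppose the kinds differ. Then the pair $(a^*,b^*)$ occurs at $t$ if $t\le k$, and at $\ell$ if $t>k$. This is impossible. Suppose the kinds agree and $1<t<\ell$. Then the initial run of the second marker covers $k+1$ or $\ell-1$, where the first marker has a barred symbol. This is also impossible.

In particular, a slot meets no marker other than its own, so every marker survives the replacement. Applying the same fact to the new sequence shows that a new marker would meet no altered slot, so it was present before.
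\end{proof}

Start with an i.i.d.\ sequence of pairs with law $\rho$. Independently attach to each site a sample from $\sigma$, a sample from $\sigma'$, and a \dff{noise} variable $\zeta_i$, all independent. The $\zeta_i$ have a common law on a finite set, to be chosen later. We call all of these variables the \dff{inputs}. Overwrite the slot of each $\A$-marker with the $\sigma$-sample at the right endpoint of the marker, and the slot of each $\B$-marker with the $\sigma'$-sample at its right endpoint. Call the result $(X,Y)$. By Lemma \ref{overlap}, it has the same markers as the original sequence.

An $\A$-marker is \dff{active} if $X$ reads $a_0^n$ or $a_1a_0^{n-1}$ on its slot. The first site of that slot is then a \dff{wildcard} of $X$. In the two-sided case, define active $\B$-markers and wildcards of $Y$ in the same way. Otherwise, declare every $\B$-marker active, and let $Y$ have no wildcards.

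Let $F$ and $M$ be the sets of right endpoints of the active $\A$-markers and the active $\B$-markers, respectively. Let $\hat X$ and $\hat Y$ be obtained from $X$ and $Y$ by replacing the symbol at each of their wildcards by a new symbol $\star$. The event $\{0\in F\}$ depends on finitely many coordinates of $X$, and it can also be read from $\hat X$. The event $\{0\in M\}$ depends on finitely many coordinates of $Y$.

\begin{lemma}
\label{joining}
The construction has the following properties.
\begin{enumerate}[(i)]
\item $X$ has law $\p^\Z$, and $Y$ has law $\q^\Z$.
\item Almost surely, each $(\hat X_i,\hat Y_i)$ belongs to $R$, or equals $(\star,b_\circ)$, or, in the two-sided case, equals $(a_\circ,\star)$.
\item The process $W:=(X,Y,\hat X,\hat Y,\one_F,\one_M,\zeta)$ regenerates at $F$, and it regenerates at $M$.
\item Given $\hat X$, the symbols of $X$ at its wildcards are i.i.d., with law $\p$ conditioned on $\{a_0,a_1\}$. The analogous statement holds for $Y$.
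\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that we overwrote the slots with samples from $\rho^n$ instead. The event that a given interval is a marker is independent of the contents of its slot. So resampling that one slot on that event preserves $\rho^\Z$, and it does not change the markers. A finite window is affected by finitely many such operations, so the outcome would have law $\rho^\Z$. Since $\sigma$, $\sigma'$ and $\rho^n$ have the same marginals, the law of $X$ is the same in the two constructions, and so is the law of $Y$.

(ii) This follows from Lemma \ref{forcing} and the disjointness of markers of different kinds.

(iii) The event $\{0\in F\}$ depends only on the inputs at nonpositive sites. On this event, by Lemma \ref{overlap}, every marker lies in $(-\infty,0]$, or lies in $[1,\infty)$, or is an $\A$-marker beginning at $0$, where the symbol is known to be $a^*$. So on this event $(W_i)_{i\le0}$ is a function of the inputs at nonpositive sites, and $(W_i)_{i\ge1}$ is a function of the inputs at positive sites. Hence the past and future of the block process are independent. A stationary sequence with this property is i.i.d. The argument for $M$ is the same.

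(iv) The event that $i$ is a wildcard of $X$ is the intersection of $\{X_i\in\{a_0,a_1\}\}$ with an event depending on the other coordinates of $X$. On it, switching $X_i$ between $a_0$ and $a_1$ does not change $\hat X$, by Lemma \ref{overlap}. So by (i), given $\hat X$ and all the other coordinates of $X$, the symbol at a wildcard has the stated law. This proves the claim for $X$, and $Y$ is treated in the same way.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{joining}(iii), $X$ and $\hat X$ regenerate at $F$. Each of their blocks contains exactly one wildcard of $X$. Thus (B2) and Lemma \ref{joining}(iv) give $h(\hat X)<h$. The law of $\hat X$ does not depend on $L$, whereas $\P(0\in M)\le q_{b^*}^L\to0$ as $L\to\infty$. So we can fix $L$ such that
\[
h(\hat X,\one_M)\le h(\hat X)+H(\one_M(0))<h .
\]
Now choose the law of the noise so that $H(\zeta_0)=h-h(\hat X,\one_M)>0$. The process
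\[
Z:=(\hat X,\one_M,\zeta)
\]
then has entropy exactly $h$, and it regenerates both at $F$ and at $M$. We map $X$ to $Z$, and then $Z$ to $Y$. Each of $F$ and $M$ is a nontrivial factor of an i.i.d.\ process, and hence is not periodic. So in both steps the length of a block is not constant, which will give (S1).

\emph{From $X$ to $Z$.} Cut at $F$. Let $S$ be a block of $\hat X$. Let $\xi$ be the symbol of $X$ at the wildcard of that block, and let $\eta$ be the corresponding block of $(\one_M,\zeta)$. Keep the laws of $(S,\xi)$ and $(S,\eta)$, but make $\xi$ and $\eta$ independent given $S$. Let $U$ and $V$ be constant.

The source and target are the block processes of $X$ and $Z$. By (B2),
\[
H(S,\xi)=h/\P(0\in F)=H(S,\eta)<\infty .
\]
Also $H(\xi\mid S)>0$ by Lemma \ref{joining}(iv), and $H(\eta\mid S)>0$ because of the noise. So this is a two-sided scheme. Proposition \ref{engine} and (B3) give a finitary isomorphism $\phi_1$ from $X$ to $Z$ with a finitary inverse. Since $S$ is preserved, the first component of $\phi_1(x)$ is $\hat x$.

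\emph{From $Z$ to $Y$.} Cut at $M$. Let $S$ be the length of a block. Let $U$ and $V$ be the blocks of $\hat X$ and $\hat Y$, with the joint law that they have in $W$. Let $\xi$ be the block of $\zeta$. Let $\eta$ be the symbol at the wildcard of $Y$ in the two-sided case, and constant otherwise. Keep the laws of $\xi$ and $\eta$ given $S$, and impose (S2).

The noise is independent of $(\hat X,\one_M)$, so the source is the block process of $Z$. By Lemma \ref{joining}(iv), the target is the block process of $Y$. By (B2), the symbols of both have entropy $h/\P(0\in M)<\infty$, and $H(\xi\mid S)>0$. So this is a scheme, and it is two-sided in the two-sided case. Proposition \ref{engine} and (B3) give a finitary isomorphism $\phi_2$ from $Z$ to $Y$, whose inverse is finitary in the two-sided case.

Let $\phi:=\phi_2\circ\phi_1$, and write $y=\phi(x)$. By admissibility in the second step, almost surely every $(\hat x_i,\hat y_i)$ is one of the pairs listed in Lemma \ref{joining}(ii). If neither entry is $\star$, then $(x_i,y_i)\in R$. If $\hat x_i=\star$, then $x_i\in\{a_0,a_1\}$ and $y_i=b_\circ$. If $\hat y_i=\star$, then $y_i\in\{b_0,b_1\}$ and $x_i=a_\circ$. In every case $(x_i,y_i)\in R$.
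\end{proof}

\begin{remark}
\label{gap}
Suppose that $H(\q)<H(\p)<\infty$ and that $\A$ contains a $\rho$-concealed symbol. Choose $\mathbf r$ with $H(\mathbf r)=H(\p)-H(\q)$. That symbol is also concealed for the coupling $\rho\times\mathbf r$ of $\p$ and $\q\times\mathbf r$. Applying Theorem \ref{general} and discarding the extra coordinate gives a finitary $(\supp\rho)$-factor from $B(\p)$ to $B(\q)$. \erk
\end{remark}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was noted in the introduction. For sufficiency, let the law of $(X,Y)$ be a monotone coupling of $\p$ and $\q$. Then
\[
H(X\mid Y)-H(Y\mid X)=H(\p)-H(\q).
\]
Suppose that $H(\p)=H(\q)$. If both conditional entropies vanish, then the coupling is carried by the graph of a bijection, which we apply coordinatewise. Otherwise both are positive, and Lemma \ref{order} and Theorem \ref{general} give a finitary monotone isomorphism with a finitary inverse. If $H(\p)>H(\q)$, then $H(X\mid Y)>0$, and we use Lemma \ref{order} and Remark \ref{gap}.
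\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
Averaging finitely many $R$-couplings gives one with support $R^*$. So the sufficiency of the conditions in (b) and (c) follows from Theorem \ref{general} and Remark \ref{gap}. The entropy conditions are clearly necessary.

For (a), it is enough to find a concealed symbol in one of the two alphabets, since we may exchange their roles and invert the isomorphism. Suppose that every $a\in\A$ is exposed, and choose $f(a)\in\B$ whose only neighbor is $a$. As $R^*$ is not the graph of a bijection, some $a$ has at least two neighbors. For this $a$, the symbol $f(a)$ is concealed.

It remains to show that there is no finitary $R$-factor when every $a\in\A$ is exposed; applied to the inverse map, this also completes (c). Let $f$ be as above, and suppose that $\phi$ is such a factor. Then $(x_i,\phi(x)_i)\in R^*$ almost surely. Suppose that $\phi(x)_0=b$ almost surely on the cylinder set $\{x:x_i=w_i\text{ for }|i|\le k\}$. The event
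\[
\{x:\phi(x)_i=f(w_i)\text{ for }|i|\le k\}
\]
has positive probability, and by the choice of $f$ it is almost surely contained in that cylinder set. Hence $b=f(w_0)$. Such cylinder sets cover almost every $x$, so $\phi(x)_0=f(x_0)$ almost surely. It follows that $f$ is onto. Since the only neighbor of $f(a)$ is $a$, the relation $R^*$ is the graph of the bijection $f$, which is a contradiction.
\end{proof}

\section{Some examples and consequences}

\begin{example}[Infinite entropy]
\label{infinite}
Let $(r_k)_{k\ge0}$ be a probability vector of infinite entropy. Put $p_{2k+1}=r_k$ and $q_{2k}=q_{2k+1}=r_k/2$. Then $\p$ stochastically dominates $\q$, and both entropies are infinite.

Suppose that $y=\phi(x)$ for a monotone factor $\phi$. The variables $\lfloor x_i/2\rfloor\ge\lfloor y_i/2\rfloor$ have the same law, so they are equal almost surely. Thus $x$ is a function of $(\lfloor y_i/2\rfloor)_{i\in\Z}$. The parity of $y_0$ is then a fair bit that is both a function of $x$ and independent of $x$. So no monotone factor exists. \erk
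\end{example}

Theorem \ref{relation} also shows that optimal transport between Bernoulli shifts of equal entropy can be carried out by an isomorphism.

\begin{corollary}
Let $\A$ and $\B$ be finite, let $H(\p)=H(\q)$, and let $c:\A\times\B\to\mathbb R$. There is an isomorphism $\phi$ from $B(\p)$ to $B(\q)$ such that
\[
\int c(x_0,\phi(x)_0)\,d\p^\Z(x)=\min_\rho\int c\,d\rho,
\]
where $\rho$ ranges over all couplings of $\p$ and $\q$. In particular, when $\A=\B$, Ornstein's $\bar d$-distance between the two shifts is attained by an isomorphism.
\end{corollary}

\begin{proof}
Let $\rho$ be a minimizer and let $R=\supp\rho$. If $\rho'$ is an $R$-coupling, then $\rho+t(\rho-\rho')$ is a coupling for small $t>0$, so $\rho'$ is also a minimizer. Hence any $R$-isomorphism will do. For the last assertion, take $c(a,b)=\one[a\ne b]$.
\end{proof}

Finally, let $G$ be a countable group with an element $g$ of infinite order, such as $\Z^d$. As in Stepin's argument \cite{Stepin}, a factor $\phi$ over $\Z$ gives a factor over $G$, whose value at $k\in G$ is $\phi\big((x_{kg^i})_{i\in\Z}\big)_0$. This operation preserves invertibility, finitariness and the constraint. So all the existence statements in Theorems \ref{main} and \ref{relation} hold for Bernoulli shifts over $G$. Seward \cite{Seward} proved the unconstrained isomorphism theorem for every countably infinite group, but our markers rely on the order of $\Z$, and we leave the following open.

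\begin{question}
Does stochastic domination with equal finite entropy yield a monotone isomorphism over every countably infinite torsion group?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ball}
K.~Ball.
Monotone factors of i.i.d.\ processes.
\emph{Israel J. Math.}, 150:205--227, 2005.

\bibitem{Junco}
A.~del Junco.
Finitary codes between one-sided Bernoulli shifts.
\emph{Ergodic Theory Dynam. Systems}, 1:285--301, 1981.

\bibitem{KSa}
M.~Keane and M.~Smorodinsky.
A class of finitary codes.
\emph{Israel J. Math.}, 26:352--371, 1977.

\bibitem{KSb}
M.~Keane and M.~Smorodinsky.
Bernoulli schemes of the same entropy are finitarily isomorphic.
\emph{Ann. of Math. (2)}, 109:397--406, 1979.

\bibitem{MS}
T.~Meyerovitch and Y.~Spinka.
Entropy-efficient finitary codings.
arXiv:2201.06542.

\bibitem{Ornstein}
D.~Ornstein.
Bernoulli shifts with the same entropy are isomorphic.
\emph{Advances in Math.}, 4:337--352, 1970.

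\bibitem{Petersen}
K.~Petersen.
\emph{Ergodic Theory}.
Cambridge University Press, 1983.

\bibitem{QS}
A.~Quas and T.~Soo.
A monotone Sinai theorem.
\emph{Ann. Probab.}, 44:107--130, 2016.

\bibitem{Seward}
B.~Seward.
Bernoulli shifts with bases of equal entropy are isomorphic.
arXiv:1805.08279.

\bibitem{Sinai}
Ya.~G. Sinai.
On a weak isomorphism of transformations with invariant measure.
\emph{Mat. Sb. (N.S.)}, 63:23--42, 1964.

\bibitem{Soo}
T.~Soo.
A monotone isomorphism theorem.
\emph{Probab. Theory Related Fields}, 167:1117--1136, 2017.
arXiv:1509.01669.

\bibitem{Stepin}
A.~M. Stepin.
Bernoulli shifts on groups.
\emph{Dokl. Akad. Nauk SSSR}, 223:300--302, 1975.

\bibitem{Strassen}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.}, 36:423--439, 1965.

\end{thebibliography}

\end{document}
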